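\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The size of the spectrum of Schreier graphs]{The exact size of the Cantor spectrum of Schreier graphs of Grigorchuk's groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The anisotropic Laplacians on the Schreier graphs of Grigorchuk's group are known to have Cantor spectrum of Lebesgue measure zero. We determine how large this set is. The measure of its $\eps$-neighbourhood is asymptotic to an explicit constant divided by $\log(1/\eps)$. Its Hausdorff measure for a gauge $g$ is zero if $\int_0 dr/g(r)$ diverges, and is not $\sigma$-finite otherwise. Both results are proved, in a suitable form, for all spinal groups on the binary tree and all weights giving Cantor spectrum. We also show that spectral measures of dimension one and of dimension zero coexist on the symmetric two-ended graphs.
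\end{abstract}

\maketitle

\section*{Introduction}
This article is about the size of a spectrum which is known to be a null set. The spectrum belongs to the weighted Laplacians on the Schreier graphs of Grigorchuk's group $G$. We find the asymptotic measure of its neighbourhoods and all of its Hausdorff measures.

The group $G$ acts on the rooted binary tree and has four generators $a,b,c,d$. Real weights $t,u,v,w$ on the generators define a Laplacian on each infinite Schreier graph of this action, and all these operators have the same spectrum $\Sigma$. Bartholdi and Grigorchuk \cite{BG} computed it for $u=v=w$. Grigorchuk, Lenz and Nagnibeda \cite{GLN} proved that $\Sigma$ is a Cantor set of Lebesgue measure zero whenever $t,u+v,u+w,v+w$ are non-zero and $u,v,w$ are not all equal. With Sell \cite{GLNS} they extended this to spinal groups on the binary tree. Both proofs pass through uniformity of cocycles and give no rate.

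Finer results exist for related Schr\"odinger operators. Liu, Qu and Yao \cite{LQY} bounded the Hausdorff dimension of the period doubling spectrum below by $\log\frac{1+\sqrt5}2/\log4$. Liu and Lv \cite{LL} recently showed that the Thue--Morse spectrum has dimension one, and they expect the same for period doubling. For $G$ itself, Liu and He \cite{LH} studied complex weights and the associated spectral dynamics.

Our results hold under exactly the hypotheses of \cite{GLN}. Let $\Sigma_\eps$ be the $\eps$-neighbourhood of $\Sigma$, and put $r_1=1/(u+v)$, $r_2=1/(u+w)$, $r_3=1/(v+w)$. We show that, as $\eps\to0$,
$$|\Sigma_\eps|\sim\frac{84}{|3r_1-2r_2-r_3|+|3r_2-2r_3-r_1|+|3r_3-2r_1-r_2|}\cdot\frac1{\log_2(1/\eps)}.$$
The constant does not depend on $t$. We also show that, for every gauge function $g$ with $g(r)/r$ non-increasing,
$$\HH^g(\Sigma)=0\quad\text{if }\int_0^1\frac{dr}{g(r)}=\infty,\qquad \HH^g(\Sigma)=\infty\quad\text{if }\int_0^1\frac{dr}{g(r)}<\infty.$$
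Thus $\Sigma$ has Hausdorff dimension one, but no gauge gives it positive finite measure. These statements (Corollary \ref{cor:G}) are special cases of Theorems \ref{thm:mink} and \ref{thm:haus}, which cover all spinal groups on the binary tree and need no self-similarity. As a complement, Theorem \ref{thm:sym} determines the dimensions of the spectral measures on the symmetric graphs for which \cite{GLN} excluded eigenvalues.

Our starting point, in Section \ref{sec:corner}, is a recursion for the corner entries of the resolvents of the finite graphs. It appears in \cite{LH} and is a form of the trace recursion for hierarchical and period doubling potentials \cite{KLS,BBG}. The main new step is taken in Section \ref{sec:band}. There we attach to each periodic approximant a function of one variable, whose value at zero is half the total bandwidth. Passing to the next level translates this function, up to a small error of known sign. Section \ref{sec:measure} shows where the spectral measure of the one-ended graph concentrates, and Section \ref{sec:main} contains the main theorems.

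\section{Spinal groups, their Schreier graphs and the Laplacians}\label{sec:setting}
In this section we write the Laplacians as Jacobi matrices and fix notation.

\subsection{The groups and the weights}
Let $\mathsf B$ be a finite elementary abelian $2$-group and let $\omega_k:\mathsf B\to\ZZ/2\ZZ$, $k\ge1$, be epimorphisms. Let $a$ act on binary words by changing the first letter. Let $\mathsf b\in\mathsf B$ change the letter following a prefix $1^{k-1}0$ if $\omega_k(\mathsf b)\ne0$, and change nothing else. These automorphisms generate a \textit{spinal group}. The group $G$ arises for $\mathsf B=\{1,b,c,d\}$ when the kernels of $\omega_1,\omega_2,\ldots$ are generated by $d,c,b,d,c,b,\ldots$.

For real weights $t$ and $t_{\mathsf b}$, the Laplacian on a Schreier graph is $ta+\sum_{\mathsf b\neq 1}t_{\mathsf b}\mathsf b$. Set
$$c_0:=t,\qquad c_k:=\sum_{\omega_k(\mathsf b)\ne0}t_{\mathsf b}\quad(k\ge1).$$
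For $G$, the sequence $c_1,c_2,\ldots$ repeats $u+v,\,u+w,\,v+w$. Our standing assumption is:
\begin{itemize}
\item[(A)] The sequence $(c_k)$ takes finitely many values, none of them zero, and is not eventually constant.
\end{itemize}
Nothing else about $(c_k)$ is used, except in statements specific to $G$. For $G$, assumption (A) is the hypothesis of \cite{GLN}. If (A) fails for a spinal group, the operators split into finitely many types of finite blocks or are periodic. The spectrum is then a finite union of points or intervals.

\subsection{The operators}
Put $c(j):=c_k$ if $j$ is an odd multiple of $2^k$, and $c(0):=0$. Define $H$ on $\ell^2(\NN)$, $\NN=\{1,2,\ldots\}$, by
$$(H\varphi)(j)=c(j)\big(\varphi(j+1)-\varphi(j)\big)-c(j-1)\big(\varphi(j)-\varphi(j-1)\big).$$
For $n\ge0$, let $H_n$ be given by the same formula on $\{1,\ldots,2^n\}$, with $c(2^n)$ replaced by $0$.

The Schreier graph $\varGamma_{n+1}$ of level $n+1$ is a path with loops and multiple edges. It consists of two mirror copies of $\varGamma_n$ joined by edges of total weight $c_n$; see \cite{BG,GLN,GLNS}. From now on we subtract the sum of all weights from every Laplacian, which only translates spectra. Then the Laplacian of $\varGamma_n$ is $H_n$, and that of the one-ended graph $\varGamma_{1^\infty}$ is $H$.

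The Laplacians on the graphs of boundary orbits, and on their local limits, all have spectrum
$$\Sigma=\overline{\bigcup\nolimits_n\sigma(H_n)},$$
compare \cite{BG}. Indeed, each such graph is a chain of copies of $\varGamma_n$, so repeated reflection extends an eigenvector of $H_n$ to a periodic solution. Conversely, every finite piece of the graph occurs in some $\varGamma_n$, so finitely supported approximate eigenvectors can be moved there.

The size of $\Sigma$ will be expressed through
$$r_k:=\frac1{c_k},\qquad\gamma_k:=r_k-\sum_{j\ge1}2^{-j}r_{k+j},\qquad V_n:=\sum_{k=0}^{n-1}|\gamma_k|.$$
We also write $s_k:=r_k/2$, $\cS:=\{s_k:k\ge0\}$ and $S:=\max_k|s_k|$. Lebesgue measure is denoted by $|\cdot|$. Constants $C$, and implied constants, depend only on the sequence $(c_k)$.

Call $k$ \textit{active} if $|\gamma_k|$ is at least half the least distance between distinct values of $(r_j)$. We have
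\begin{equation}\label{eq:gamma}
r_k-r_{k+1}=\gamma_k-\gamma_{k+1}/2.
\end{equation}
So $r_k\ne r_{k+1}$ forces $k$ or $k+1$ to be active. By (A), $V_n\to\infty$. Summing \eqref{eq:gamma} in absolute value also gives
\begin{equation}\label{eq:active}
V_n\le C+2\sum_{k<n}|r_k-r_{k+1}|\le C\big(1+\#\{k<n:k\text{ active}\}\big).
\end{equation}

The \textit{Borel transform} of a finite signed measure $\eta$ on $\RR$ is $\alpha(z)=\int d\eta(x)/(x-z)$. We use two classical facts, valid for $T>0$. \textit{Boole's identity} says that $|\{\alpha>T\}|=|\{\alpha<-T\}|=1/T$ on $\RR$ if $\eta$ is a finitely supported probability measure. \textit{Kolmogorov's inequality} says that $|\{x:|\alpha(x+iy)|>T\}|\le C\|\eta\|/T$ for all $\eta$ and $y>0$, where $\|\eta\|$ is the total variation.

\section{The corner entries of the resolvent and the periodic approximants}\label{sec:corner}
In this section we describe $\Sigma$ by two rational functions on each level.

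\subsection{The recursion}
For $L=2^n$ put
$$\alpha_n(z):=(H_n-z)^{-1}(1,1),\qquad\beta_n(z):=(H_n-z)^{-1}(1,L),\qquad f_{n,s}:=(\alpha_n-s)^2-\beta_n^2.$$
Each $H_n$ commutes with the reflection of its path. On even vectors $H_{n+1}$ acts as $H_n$, and on odd vectors as $H_n^-:=H_n-2c_n\langle\delta_L,\cdot\rangle\delta_L$. Jacobi matrices have simple spectrum, so $Z_n:=\sigma(H_n^-)$ is disjoint from $\sigma(H_n)$.

Let $\mu,\mu_n,\rho_n$ be the spectral measures of $\delta_1$ for $H,H_n,H_n^-$. They have the same moments up to order $2L-2$. Let $m$ be the Borel transform of $\mu$, so that $\alpha_n\to m$ off $\RR$. The rank one resolvent formula gives $Z_n=\{\alpha_n=s_n\}$ and
\begin{equation}\label{eq:rec}
\alpha_{n+1}+\beta_{n+1}=\alpha_n,\qquad\alpha_{n+1}-\beta_{n+1}=\int\frac{d\rho_n(x)}{x-z}=\alpha_n-\frac{\beta_n^2}{\alpha_n-s_n}.
\end{equation}
Consequently
\begin{equation}\label{eq:rec2}
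\beta_{n+1}=\frac{\beta_n^2}{2(\alpha_n-s_n)},\qquad f_{n+1,s}=f_{n,s}+2(s-s_n)\beta_{n+1}.
\end{equation}
For $G$, versions of these formulas and of the next lemma are in \cite[Lemma 2.2, (4.3) and Proposition 2.3]{LH}.

\begin{Lemma}[Covering the spectrum]\label{lem:cover}
For $n\ge1$, the spectrum $\Sigma$ is contained in
$$\Sigma^{(n)}:=\sigma(H_n)\cup\bigcup_{s\in\cS}\{x\in\RR:f_{n,s}(x)\le0\}.$$
This set is a union of at most $C2^n$ intervals, possibly degenerate.
\end{Lemma}
\begin{proof}
The complement is the open set where $x\notin\sigma(H_n)$ and $\dist(\alpha_n,\cS)>|\beta_n|$. There $x\notin Z_n$, and $|\beta_{n+1}|\le|\beta_n|/2$ by \eqref{eq:rec2}. Hence $\dist(\alpha_{n+1},\cS)>|\beta_n|-|\beta_{n+1}|\ge|\beta_{n+1}|$. By induction this open set misses every $\sigma(H_k)$, and so it misses $\Sigma$. The count holds because $f_{n,s}$ is rational of degree $O(2^n)$.
\end{proof}

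\begin{Lemma}\label{lem:beta}
There is a constant $C_0$ with $|\beta_n(z)|\le C_02^{-n}\int|x-z|^{-2}d\mu_n(x)$ for all $n\ge1$ and $z\notin\sigma(H_n)$.
\end{Lemma}
\begin{proof}
Let $\varphi=(H_n-z)^{-1}\delta_1$ and $\varphi^*(j)=\varphi(L+1-j)$. The Wronskian
$$c(j)\big(\varphi(j+1)\varphi^*(j)-\varphi(j)\varphi^*(j+1)\big)$$
is constant for $1\le j<L$, and at $j=1$ it equals $\varphi^*(1)=\beta_n$. Summing over $j$ gives $(L-1)|\beta_n|\le2\max_k|c_k|\,\|\varphi\|^2$, and $\|\varphi\|^2$ is the integral in the statement.
\end{proof}

\subsection{The approximants}
Let $n\ge1$, $|s|\le S$ and $W=\alpha_n-s$. By \eqref{eq:rec}, both functions $W\pm\beta_n$ map the upper half-plane $\CC_+$ into itself. So does
$$F_{n,s}:=\sqrt{W+\beta_n}\,\sqrt{W-\beta_n},$$
with principal roots. On $\RR$ we use boundary values and ignore finite exceptional sets. Put
$$\sigma_{n,s}:=\{f_{n,s}<0\},\qquad Y_{n,s}:=\sqrt{\max(-f_{n,s},0)}.$$
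Then $F_{n,s}=iY_{n,s}$ on $\sigma_{n,s}$, and $F_{n,s}=\operatorname{sgn}(W)\sqrt{f_{n,s}}$ elsewhere. For $s\ne0$, the closure of $\sigma_{n,s}$ is the spectrum of the periodic chain of copies of $\varGamma_n$ joined with weight $1/(2s)$. We will not need this interpretation.

By Cramer's rule $\beta_n=O(z^{-L})$ at infinity, and near infinity $F_{n,s}=W\sqrt{1-\beta_n^2/W^2}$. Thus $s+F_{n,s}$ is analytic at infinity and equals $-1/z+O(z^{-2})$. It is therefore the Borel transform of a compactly supported probability measure $\mu_{n,s}$. The factors $W\pm\beta_n$ have no common pole, so $f_{n,s}$ has only simple poles and $\mu_{n,s}$ has no atoms. Hence
\begin{equation}\label{eq:density}
d\mu_{n,s}=\pi^{-1}Y_{n,s}\,dx.
\end{equation}

If $s\ne0$, then $s+F_{n,s}=\alpha_n+O(z^{-2L})$, so $\mu_{n,s}$ has the same moments as $\mu$ up to order $2L-2$. In this case $-1/F_{n,s}=1/s-1/(s^2z)+O(z^{-2})$. This function also maps $\CC_+$ into itself, and its representing measure has mass $s^{-2}$. Therefore
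\begin{equation}\label{eq:dual}
\int_{\sigma_{n,s}}\frac{dx}{Y_{n,s}}\le\frac\pi{s^2}\qquad(s\neq0).
\end{equation}

The next lemma is an instance of the trace formula for Krein's spectral shift function.

\begin{Lemma}\label{lem:phase}
Let $M=s+F_{n,s}$ and $M'=s'+F_{n',s'}$, and let $y\in\RR\setminus\{0\}$. With arguments in $[0,\pi]$,
$$\int_\RR\big(\arg(M'(x)-y)-\arg(M(x)-y)\big)\,dx=0.$$
\end{Lemma}
\begin{proof}
The function $\log(M'-y)-\log(M-y)$ has bounded imaginary part on $\CC_+$. Near infinity it is analytic, real on $\RR$, and $O(z^{-2})$. So its imaginary part is the Poisson integral of the integrand, which has compact support. Evaluate at $z=iR$, multiply by $R$, and let $R\to\infty$.
\end{proof}

\section{Connecting consecutive levels: the total bandwidth}\label{sec:band}
In this section we find the asymptotics of $|\sigma_{n,s}|$. The tool is the function
$$\tau_{n,s}(b):=\frac1\pi\int_\RR\arctan\frac{Y_{n,s}(x)}b\,dx,\qquad b>0.$$
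It is continuous and decreasing, with $\tau_{n,s}(0+)=|\sigma_{n,s}|/2$. By \eqref{eq:density}, $\tau_{n,s}(b)\le1/b$.

\subsection{One step}
\begin{Lemma}[Translation lemma]\label{lem:step}
Let $k\ge1$ and $|s'|\le S$. Put $s=(s_k+s')/2$ and $h=|s_k-s'|/2$. Then
$$\eta(b):=\tau_{k,s}(b+h)-\tau_{k+1,s'}(b)\ge0\qquad\text{for all }b>0.$$
Moreover, for all $B>0$,
$$\int_B^\infty\eta(b)\,db\le h\int_{\{f_{k,s}>B^2\}}\frac{|\beta_k|}{|\alpha_k-s|}\,dx.$$
\end{Lemma}
\begin{proof}
After changing the signs of $x,s,s'$ and all $c_j$ if necessary, we may assume $s_k=s+h$ and $s'=s-h$. Write $W,f,F,Y$ for the objects belonging to $(k,s)$, and $F',Y'$ for those belonging to $(k+1,s')$. By \eqref{eq:rec}, the two factors of $F'^2$ are
$$W+h\qquad\text{and}\qquad\frac{f-h^2}{W-h}.$$
On $\RR$, the value $F'$ is real and negative exactly when both factors are negative. This means $W<-h$ and $f>h^2$, which is equivalent to $F<-h$.

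On the set $\Omega:=\{F<-h\}=\{F'<0\}$ we have $|W|\ge|F|>h$ and
$$F'^2=(F^2-h^2)\frac{|W|-h}{|W|+h}=(|F|-h)^2+2h(|F|-h)\frac{|W|-|F|}{|W|+h}.$$
Since $|W|-|F|\le|\beta_k|$, it follows that on $\Omega$
\begin{equation}\label{eq:defect}
|F'|\le|F|\qquad\text{and}\qquad0\le|F'|-(|F|-h)\le h\,|\beta_k|/|W|.
\end{equation}

For $b\ne s'$, apply Lemma \ref{lem:phase} with $y=s'-b=s-b-h$. Almost everywhere, the two arguments are
$$\arg(F'+b)=\arctan\frac{Y'}b+\pi1_{\{F'<-b\}},\qquad\arg(F+b+h)=\arctan\frac Y{b+h}+\pi1_{\{F<-b-h\}}.$$
By \eqref{eq:defect}, $\{F<-b-h\}\subset\{F'<-b\}$. Therefore
$$\eta(b)=\big|\{x\in\Omega:|F(x)|-h\le b<|F'(x)|\}\big|\ge0.$$
Continuity gives $\eta\geq 0$ at the excluded value of $b$ too. The integral bound follows from Fubini's theorem and \eqref{eq:defect}.
\end{proof}

\subsection{Iteration}
\begin{Theorem}[Total bandwidth]\label{thm:band}
For all large $n$ and all $|s|\le S$,
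$$\frac4{V_n}-CV_n^{-5/4}\le\tau_{n,s}(V_n^{3/4})\le\frac{|\sigma_{n,s}|}2\le\frac4{V_n}+CV_n^{-2}.$$
\end{Theorem}
\begin{proof}
Write $V=V_n$ and $B=V^{3/4}$. Put $\bar s_n=s$ and $T_n=0$, and for $k=n-1,\ldots,1$ define
$$\bar s_k=\frac{s_k+\bar s_{k+1}}2,\qquad h_k=\frac{|s_k-\bar s_{k+1}|}2,\qquad T_k=h_k+T_{k+1}.$$
Then $h_k=|\gamma_k|/4+O(2^{k-n})$, so $T_1=V/4+O(1)$. Let $\tau_k,f_k,W_k,Y_k$ belong to $(k,\bar s_k)$. With the errors $\eta_k\ge0$ of Lemma \ref{lem:step} we obtain
\begin{equation}\label{eq:tele}
\tau_n(b)=\tau_1(b+T_1)-\sum_{k=1}^{n-1}\eta_k(b+T_{k+1}).
\end{equation}
Thus $\tau_n(0+)\le1/T_1$, which is the upper bound.

For the lower bound, note that $f_1$ is $\bar s_1^2$ plus two simple fractions with bounded residues. Hence $|\{Y_1>y\}|\le Cy^{-2}$, and \eqref{eq:density} gives
\begin{equation}\label{eq:tau1}
\frac1b-\tau_1(b)=\frac1\pi\int_0^\infty\frac{y^2\,|\{Y_1>y\}|}{b(b^2+y^2)}\,dy\le\frac C{b^2}.
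\end{equation}

\textit{Claim.} $\displaystyle\mathcal E:=\sum_{k=1}^{n-1}h_k\int_{\{f_k>B^2\}}\frac{|\beta_k|}{|W_k|}\,dx\le C\Big(\frac V{B^2}+\frac{\log B}B\Big)$.

\textit{Proof of the claim.} On $\{f_k>B^2\}$ we have $|W_k|>\max(B,|\beta_k|)$, so the integrand is at most $\min(1,|\beta_k|/B)$. By Boole's identity, the points with $|\alpha_k|>B^2/(8S)$ contribute at most $CV/B^2$ in total. It remains to treat the sets
$$A_k:=\{f_k>B^2,\ |\alpha_k|\le B^2/(8S)\}.$$

Let $x$ lie in one of them, and let $k$ be the first such index. As $B$ is large, $|\alpha_k(x)|>S$. Suppose $\alpha_k(x)>S$; the other sign is symmetric. At $x$ we have
$$f_{k,S}\ge f_k-4S(|\alpha_k|+S)\ge B^2/4,$$
and so $\alpha_k-S>|\beta_k|$. By \eqref{eq:rec} and \eqref{eq:rec2}, the inequality $\alpha_j-S>|\beta_j|$ implies
$$0\le\beta_{j+1}\le|\beta_j|/2,\qquad\alpha_{j+1}-S>|\beta_{j+1}|,\qquad f_{j+1,S}\ge f_{j,S}.$$
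These statements therefore hold for all $j\ge k$. In particular $|\alpha_n(x)|>B/2$, so the union of the $A_k$ has measure at most $4/B$. Also $|\beta_j(x)|\le C2^{k-j}B^2$ for $j\ge k$. The total integrand at $x$ is thus at most $S\sum_{l\ge0}\min(1,C2^{-l}B)\le C\log B$. This proves the claim.

Now average \eqref{eq:tele} over $b\in[B,2B]$. Monotonicity, Lemma \ref{lem:step} and \eqref{eq:tau1} give
$$\tau_n(B)\ge\tau_1(2B+T_1)-\frac{\mathcal E}B\ge\frac4V-C\Big(\frac B{V^2}+\frac V{B^3}+\frac{\log B}{B^2}\Big).$$
The bracket is $O(V^{-5/4})$.
\end{proof}

\section{The spectral measure of the one-ended graph}\label{sec:measure}
In this section we prepare the study of Hausdorff measures. We first bound the density of $\mu$ from above. We then find short intervals on which this density is large, and use them to cover $\Sigma$.

\subsection{An upper bound for the density}
Let $X_k(x)$ be $2^k$ times the $\mu$-measure of the half-open dyadic interval of length $2^{-k}$ containing $x$.

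\begin{Proposition}\label{prop:max}
For $k\ge0$ and $T>0$ we have $\mu\{\max_{0\le j\le k}X_j>T\}\le C(1+V_k)/T$.
\end{Proposition}
\begin{proof}
We have $f_{0,0}=0$, so \eqref{eq:rec} and \eqref{eq:rec2} give
$$f_{n,0}=\sum_{j=0}^{n-1}r_j(\alpha_{j+1}-\alpha_j)=r_{n-1}\alpha_n-r_0\alpha_0+\sum_{j=1}^{n-1}(r_{j-1}-r_j)\alpha_j.$$
By \eqref{eq:gamma}, this is the Borel transform of a measure of total variation at most $C(1+V_n)$.

Let $\im z=2^{-k}$ and $n=k+l$, where $l\ge1$ is fixed with $2^l\ge4C_0$. Lemma \ref{lem:beta} gives $|\beta_j|\le2^{n-j-2}\im\alpha_j$ for $j\ge n$. Hence $|f_{n,0}|\ge\frac{15}{16}|\alpha_n|^2$. By \eqref{eq:rec} we also get
$$\im\alpha_n\ge\im m\prod_{j>n}(1-2^{n-j-2})\ge\tfrac34\im m.$$
So $(\im m)^2\le2|f_{n,0}|$. Since $X_k(x)\le2\im m(x+i2^{-k})$, Kolmogorov's inequality yields $|\{X_k>T\}|\le C(1+V_k)/T^2$ for all $T>0$. It follows that $\int_{\{X_k>T/2\}}X_k\,dx\le C(1+V_k)/T$.

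The set $Q$ in the statement is a disjoint union of dyadic intervals of length at least $2^{-k}$ and density above $T$. Thus $T|Q|\le\mu(Q)$, and
$$\mu(Q)=\int_QX_k\,dx\le\frac T2|Q|+\int_{\{X_k>T/2\}}X_k\,dx\le\frac{\mu(Q)}2+\frac{C(1+V_k)}T.\qedhere$$
\end{proof}

\subsection{Solutions and Christoffel functions}
A \textit{solution} at $z\in\CC$ is a sequence $\varphi$, with \textit{current} $I$, such that
$$I(j)=I(j-1)+z\varphi(j),\qquad\varphi(j+1)=\varphi(j)+I(j)/c(j)\qquad(j\ge1).$$
Let $p_z$ and $q_z$ be the solutions with initial data $(\varphi(1),I(0))=(1,0)$ and $(0,1)$. The $p_z(j)$ are orthonormal polynomials for $\mu$, and $(H-z)^{-1}\delta_1=q_z+m(z)p_z$. Write $\|\cdot\|_L$ for the $\ell^2$-norm on $\{1,\ldots,L\}$. For real $x$ put
$$\lambda_k(x):=\|p_x\|_{2^k}^{-2},\qquad D_L(x):=\big(\|p_x\|_L^2\|q_x\|_L^2-\langle p_x,q_x\rangle_L^2\big)^{1/2}.$$
The restrictions of the $p_e$, $e\in Z_k$, are the eigenvectors of $H_k^-$. So $\rho_k(\{e\})=\lambda_k(e)$.

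We use the Chebyshev--Markov--Stieltjes inequalities \cite[Section 2.5]{Akh}. Let $\mu'$ be a positive measure with the same moments as $\mu$ up to order $2^{k+1}-2$. Then the values of $\mu$ and $\mu'$ on $(-\infty,x)$ and $(-\infty,x]$ all lie in an interval of length $\lambda_k(x)$. If $R$ is the complement of finitely many disjoint non-degenerate compact intervals, it follows that
\begin{equation}\label{eq:cms}
|\mu'(R)-\mu(R)|\le\sum_{x\in\partial R}\lambda_k(x).
\end{equation}

\begin{Lemma}\label{lem:decay}
For all $k\ge0$ and $x\in\RR$ we have $\lambda_{k+2}(x)\le\frac45\lambda_k(x)$. In particular $\mu$ has no atoms.
\end{Lemma}
\begin{proof}
Let $L=2^k$. Let $v_k,v_k'\in\RR^L$ be the two halves of $(p_x(1),\ldots,p_x(2L))$, and let $v_k^*$ be $v_k$ reversed. We have $c(L\pm j)=c(j)$ for $0<j<L$. So $v_k'$ and $v_k^*$ are solutions on $\{1,\ldots,L\}$, with initial currents $I(L)$ and $-I(L)$. Their sum is thus a multiple of $v_k$, and
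$$\|v_k'\|^2\ge(1-\kappa_k^2)\|v_k\|^2,\qquad\text{where }\kappa_k:=\langle v_k,v_k^*\rangle/\|v_k\|^2.$$
If $\|v_k'\|\ge\|v_k\|/2$, we are done. Otherwise
$$|\kappa_{k+1}|\le\frac{2\|v_k\|\|v_k'\|}{\|v_k\|^2+\|v_k'\|^2}\le\frac45.$$
Then $\|v_{k+1}'\|\ge\frac35\|v_{k+1}\|$, which again gives the inequality. Finally, $\mu(\{x\})\le\lambda_k(x)\to0$.
\end{proof}

Let $\varphi_z$ and $\varphi_x$ be solutions at $z\in\CC$ and $x\in\RR$ with the same initial data. Variation of constants gives
$$\varphi_z(i)-\varphi_x(i)=(z-x)\sum_{j<i}\big(q_x(i)p_x(j)-p_x(i)q_x(j)\big)\varphi_z(j).$$
On $\{1,\ldots,L\}$ this kernel has Hilbert--Schmidt norm $D_L(x)$. So $D_L$ is non-decreasing in $L$, and
\begin{equation}\label{eq:volterra}
\|\varphi_z-\varphi_x\|_L\le|z-x|\,D_L(x)\,\|\varphi_z\|_L.
\end{equation}
The next estimate is a known variant of the Jitomirskaya--Last inequality; see \cite{JL,KKL,Rei}.

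\begin{Lemma}\label{lem:JL}
If $L\ge2$ and $y=1/D_L(x)$, then $\xi:=y\im m(x+iy)\,\|p_x\|_L^2$ lies in $[1/4,4]$.
\end{Lemma}
\begin{proof}
Let $z=x+iy$ and $m=m(z)$. By \eqref{eq:volterra},
$$\frac{D_L(x)^2}{\|p_x\|_L^2}+(\im m)^2\|p_x\|_L^2\le\|q_x+mp_x\|_L^2\le4\|q_z+mp_z\|^2=\frac{4\im m}y.$$
Multiplying by $y^2\|p_x\|_L^2$ gives $1+\xi^2\le4\xi$.
\end{proof}

\subsection{Concentration near the odd eigenvalues}
For $e\in Z_k$, let $U(e)$ be the closed interval with centre $e$ and radius $1/(4D_{2^{k+1}}(e))$. For $x\in U(e)$, inequality \eqref{eq:volterra} gives $\|p_x-p_e\|_{2^k}\le\frac14\|p_x\|_{2^k}$. Hence
\begin{equation}\label{eq:comp}
\tfrac12\lambda_k(e)\le\lambda_k(x)\le2\lambda_k(e)\qquad(x\in U(e)).
\end{equation}
No $p_x$ is this close to two orthogonal vectors, so the intervals $U(e)$, $e\in Z_k$, are disjoint.

\begin{Lemma}[Square root concentration]\label{lem:conc}
There is $\delta_*\in(0,1/4]$ with the following property. If $k$ is active, $e\in Z_k$ and $0<\delta\le\delta_*$, then $U(e)$ contains a compact interval $J$ with
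$$\mu(J)=\delta\lambda_k(e)\qquad\text{and}\qquad|J|\le C\delta^2\lambda_k(e).$$
\end{Lemma}
\begin{proof}
Put $N=2^{k+1}$, $\lambda=\lambda_k(e)$, $p=p_e$ and $\tilde q=q_e+s_kp_e$. On $\{1,\ldots,N\}$ the solution $p$ is odd, with $\|p\|_N^2=2/\lambda$. Since $\alpha_k(e)=s_k$, the solution $\tilde q$ agrees with $(H_k-e)^{-1}\delta_1$ on the first half. Its current vanishes at $N/2$, so it is even and $\langle p,\tilde q\rangle_N=0$.

By these symmetries, the data $(\varphi(N+1),I(N))$ are $(-1,0)$ for $p$ and $(s_k-1/c(N),-1)$ for $\tilde q$. Induction over blocks of length $N$ gives, for $l\ge0$ and $1\le j\le N$,
$$p(lN+j)=(-1)^lp(j),\qquad\tilde q(lN+j)=(-1)^l\big(\tilde q(j)+\zeta_lp(j)\big),$$
where
$$\zeta_l=\sum_{i=1}^l\Big(\frac1{c(iN)}-r_k\Big)=-\gamma_kl+O(\log(l+2)).$$
The last equality holds because $[1,l]$ contains $l2^{-j-1}+O(\min(1,l2^{-j}))$ odd multiples of $2^j$. Replacing $q_e$ by $\tilde q$ does not change $D_L=D_L(e)$. For $K\in\NN$ we therefore get
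$$\|p\|_{KN}^2=\frac{2K}\lambda,\qquad D_{KN}^2=K^2D_N^2+\frac4{\lambda^2}\sum_{0\le l<l'<K}(\zeta_l-\zeta_{l'})^2.$$
As $k$ is active, the last sum is comparable to $K^4$ for $K\ge K_0$. So $D_{KN}$ is comparable to $KD_N+K^2/\lambda$. Here $K_0\ge4$ and the constants do not depend on $k$ or $e$. Thus, for $K\ge K_0$ and $A\in\NN$, the numbers $y_K:=1/D_{KN}$ satisfy
$$y_K\le\frac1{4D_N},\qquad y_K\le\frac{C\lambda}{K^2},\qquad y_{AK}\le\frac{C y_K}A.$$

Let $\Phi(y):=y\im m(e+iy)=\int y^2((x-e)^2+y^2)^{-1}d\mu(x)$. Lemma \ref{lem:JL} gives $\lambda/(8K)\le\Phi(y_K)\le2\lambda/K$. Splitting the integral for $\Phi(y_{AK})$ at $|x-e|=y_K$, we find
$$\mu([e-y_K,e+y_K])\ge\Phi(y_{AK})-2\Big(\frac{y_{AK}}{y_K}\Big)^2\Phi(y_K)\ge\Big(\frac1{8A}-\frac C{A^2}\Big)\frac\lambda K.$$
Fix $A$ so that the last bracket is a positive number $\theta$, and put $\delta_*=\min(1/4,\theta/K_0)$. For $K=\lfloor\theta/\delta\rfloor$, the interval $[e-y_K,e+y_K]$ lies in $U(e)$. It has mass at least $\delta\lambda$ and length at most $C\delta^2\lambda$. Since $\mu$ has no atoms, we can shrink it until its mass is exactly $\delta\lambda$.
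\end{proof}

We now remove such intervals on many levels.

\begin{Proposition}\label{prop:remove}
Let $1\le k_1<k_2<\ldots$ be active indices with $k_{i+1}-k_i\ge42$, and let $\delta_i\in[0,\delta_*]$. Then there are open sets $\RR=R_1\supset R_2\supset\ldots$ such that:

(a) $R_i\setminus R_{i+1}$ consists of at most $2^{k_i}$ intervals of total length at most $C\delta_i^2\mu(R_i)$.

(b) $\mu(R_{i+1})\le(1-\delta_i/2)\mu(R_i)$.

(c) $\Sigma\cap R_i$ is covered by at most $C2^{k_i}$ intervals of total length at most $C\mu(R_i)^{1/2}$.
\end{Proposition}
\begin{proof}
Given $R_i$, call $e\in Z_{k_i}$ \textit{free} if $U(e)\subset R_i$. To obtain $R_{i+1}$, remove for every free $e$ the interval of Lemma \ref{lem:conc} with $\delta=\delta_i$. Remove nothing if $\delta_i=0$. Put
$$w_i:=\sum_{e\text{ free}}\lambda_{k_i}(e),\qquad b_i:=\sum_{x\in\partial R_i}\lambda_{k_i}(x).$$
Then $\mu(R_{i+1})=\mu(R_i)-\delta_iw_i$. If $e\in Z_{k_i}\cap R_i$ is not free, then $U(e)$ contains a point of $\partial R_i$. By disjointness and \eqref{eq:comp}, such $e$ have total $\rho_{k_i}$-mass at most $2b_i$. So \eqref{eq:cms}, applied to $\rho_{k_i}$, gives
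$$\mu(R_i)-3b_i\le w_i\le\mu(R_i)+b_i.$$

We show by induction that $b_i\le\mu(R_i)/6$. This inequality implies
\begin{equation}\label{eq:w}
\mu(R_i)/2\le w_i\le2\mu(R_i)\qquad\text{and}\qquad\mu(R_{i+1})\ge\mu(R_i)/2.
\end{equation}
We have $b_1=0$. Each point of $\partial R_i$ is an endpoint of an interval removed at a step $j<i$. Since $(4/5)^{21}<1/100$, Lemma \ref{lem:decay}, \eqref{eq:comp} and \eqref{eq:w} for the earlier steps give
$$b_i\le4\sum_{j<i}100^{j-i}w_j\le8\mu(R_i)\sum_{j<i}50^{j-i}\le\frac8{49}\mu(R_i).$$
This completes the induction. Statements (a) and (b) follow from \eqref{eq:w}.

For (c), let $k=k_i$ and use the cover $\Sigma^{(k)}\cap R_i$, which consists of at most $C2^k$ intervals. For $s\in\cS$, inequality \eqref{eq:cms} gives $\mu_{k,s}(R_i)\le2\mu(R_i)$. By Cauchy--Schwarz, \eqref{eq:density} and \eqref{eq:dual},
$$|\sigma_{k,s}\cap R_i|^2\le\int_{R_i}Y_{k,s}\,dx\int_{\sigma_{k,s}}\frac{dx}{Y_{k,s}}\le C\mu(R_i).\qedhere$$
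\end{proof}

\section{Application to the size of the spectrum and of the spectral measures}\label{sec:main}
In this section we combine the preceding results to obtain the main theorems.

\begin{Theorem}[Minkowski asymptotics]\label{thm:mink}
Assume (A), and let $N=\lfloor\log_2(1/\eps)\rfloor$. Then
$$|\Sigma_\eps|=\frac8{V_N}+O\big(V_N^{-5/4}\big)\qquad(\eps\to0).$$
\end{Theorem}
\begin{proof}
We first show that the sets $\sigma_{n,s}$, $s\in\cS$, almost coincide. Let $n$ be large and $B=V_n^{3/4}$. By Theorem \ref{thm:band},
$$|\{0<Y_{n,s}\le B\}|\le4\big(|\sigma_{n,s}|/2-\tau_{n,s}(B)\big)=O(V_n^{-5/4}).$$
At a point outside $\sigma_{n,s'}$ where $Y_{n,s}>B$, we have $B^2<f_{n,s'}-f_{n,s}\le4S(|\alpha_n|+S)$. By Boole's identity, these points form a set of measure $O(B^{-2})$. Hence $|\sigma_{n,s}\setminus\sigma_{n,s'}|=O(V_n^{-5/4})$, and so
$$|\Sigma^{(n)}|=8/V_n+O(V_n^{-5/4}).$$

Put $l=\lceil2\log_2V_N\rceil$. Since $(\gamma_k)$ is bounded, $N-l\to\infty$ and $V_{N\pm l}=V_N+O(\log V_N)$. For $n=N-l$, Lemma \ref{lem:cover} gives
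$$|\Sigma_\eps|\le|\Sigma^{(n)}|+C2^n\eps\le8/V_N+O(V_N^{-5/4}).$$

For the lower bound take $n=N+l$ and any $s\in\cS$. We have $Y_{n,s}\le|\beta_n|$, and $\mu_n$ is supported in $\Sigma$. So Lemma \ref{lem:beta} yields
$$\int_{\RR\setminus\Sigma_\eps}Y_{n,s}\,dx\le2C_02^{-n}/\eps\le CV_N^{-2}.$$
Therefore $\tau_{n,s}(V_n^{3/4})\le|\Sigma_\eps|/2+CV_N^{-2}$, and Theorem \ref{thm:band} finishes the proof.
\end{proof}

A \textit{gauge} is a non-decreasing function $g:(0,\infty)\to(0,\infty)$ with $g(0+)=0$ and $g(r)/r$ non-increasing. We write $\HH^g$ for the associated Hausdorff measure. The last condition is no real restriction on $\RR$: replacing $g(r)$ by $r\inf_{\rho\le r}g(\rho)/\rho$ changes the Hausdorff measure by a factor of at most two.

\begin{Theorem}[Zero--infinity law]\label{thm:haus}
Assume (A). Let $g$ be a gauge and $\psi_k:=2^kg(2^{-k})$.

(a) If $\sum_k|\gamma_k|/\psi_k<\infty$, then $\mu$ vanishes on every Borel set of finite $\HH^g$-measure. In particular, $\HH^g$ is not $\sigma$-finite on $\Sigma$.

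(b) If $\sum_k|\gamma_k|/\psi_k=\infty$, then $\HH^g(\Sigma)=0$.
\end{Theorem}
\begin{proof}
The sequence $(\psi_k)$ is non-decreasing.

(a) Let $n_j$ be the least $n$ with $V_n\ge2^j$, so that $V_{n_j}=2^j+O(1)$. Grouping the series into the blocks $n_{j-1}\le k<n_j$ shows $\sum_j2^j/\psi_{n_j}<\infty$. For $\theta>0$, Proposition \ref{prop:max} gives
$$\mu\Big\{\max_{k\le n_{j+1}}X_k>\theta\psi_{n_j}\Big\}\le\frac{C2^j}{\theta\psi_{n_j}}.$$
By Borel--Cantelli, the sets $Q_l=\{X_k\le\theta\psi_k\text{ for all }k\ge l\}$ increase to a set of full $\mu$-measure. An interval with length in $[2^{-k},2^{1-k})$ meets at most three dyadic intervals of length $2^{-k}$. For $k\ge l$, its intersection with $Q_l$ thus has mass at most $3\theta g(2^{-k})$. Hence $\mu(E\cap Q_l)\le3\theta\HH^g(E)$ for every Borel set $E$. Let $l\to\infty$ and then $\theta\to0$.

(b) By \eqref{eq:active} and summation by parts, the sum of $1/\psi_k$ over active $k$ diverges. Let $k_i$ be the $(42i)$-th active index, and put $\Psi_i:=\psi_{k_{2i}}$. By monotonicity, $\sum_i1/\Psi_i=\infty$.

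The \textit{cost} of a family of intervals $J$ is $\sum g(|J|)$, where $g(0):=0$. We have $g(r)\le\Psi_i(r+2^{-k_{2i}})$ for all $r$, and $k_{2i}-k_i\ge i$. So a family of at most $C2^{k_i}$ intervals of total length $\ell$ has cost at most
\begin{equation}\label{eq:cost}
\Psi_i\,(\ell+C2^{-i}).
\end{equation}

Put $a_i:=\min(1/\Psi_i,1/i)$ if this number is at least $i^{-3/2}$, and $a_i:=0$ otherwise. Cauchy condensation shows $\sum_i\min(1/\Psi_i,1/i)=\infty$, so $\sum_ia_i=\infty$. If $a_i>0$, then $\Psi_i\le1/a_i\le i^{3/2}$.

The partial sums of $a_j-j^{-3/2}$ tend to infinity, so they reach a new maximum infinitely often. Thus there are arbitrarily large $n$ with
$$\sum_{j=i}^n(a_j-j^{-3/2})\ge0\qquad\text{for all }1\le i\le n.$$
For such an $n$ put $\Theta_i:=\sum_{j=i}^na_j+\sum_{j>n}j^{-3/2}$. Then $a_n>0$, $\Theta_i\ge2i^{-1/2}$ and $\Theta_n\le3n^{-1/2}$.

Fix $i_0$ with $8i_0^{-1/2}\le\delta_*$, and take $n>i_0$ as above. Put $\delta_i:=16a_i/\Theta_i\le8i^{-1/2}$ for $i_0\le i<n$, and $\delta_i:=0$ otherwise. Apply Proposition \ref{prop:remove}. Since $1-8a_i/\Theta_i\le(\Theta_{i+1}/\Theta_i)^8$, its part (b) gives
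$$\mu(R_i)\le(\Theta_i/\Theta_{i_0})^8\qquad(i_0\le i\le n).$$
By its part (a) and \eqref{eq:cost}, the intervals removed at step $i$ cost at most $Ca_i\Theta_{i_0}^{-2}+Ci^{3/2}2^{-i}$. By its part (c), the remainder $\Sigma\cap R_n$ has a cover of cost at most $Cn^{3/2}(n^{-2}\Theta_{i_0}^{-4}+2^{-n})$. Altogether, $\Sigma$ has a cover of cost at most
$$C\Big(\Theta_{i_0}^{-1}+n^{-1/2}\Theta_{i_0}^{-4}+\sum_{i\ge i_0}i^{3/2}2^{-i}\Big).$$
Let $n\to\infty$, so that $\Theta_{i_0}\to\infty$, and then let $i_0\to\infty$. The cost tends to zero, and hence so does the largest length in the cover. Thus $\HH^g(\Sigma)=0$.
\end{proof}

Taking $g(r)=r^\kappa$ with $0<\kappa<1$ in (a), we see that $\Sigma$ has Hausdorff dimension one whenever (A) holds.

\begin{Corollary}[Grigorchuk's group]\label{cor:G}
Consider $G$ with weights such that $t,u+v,u+w,v+w$ are non-zero and $u,v,w$ are not all equal. Put
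$$\Lambda:=|3r_1-2r_2-r_3|+|3r_2-2r_3-r_1|+|3r_3-2r_1-r_2|.$$
Then $\Lambda>0$ and
$$|\Sigma_\eps|=\frac{84}{\Lambda\log_2(1/\eps)}+O\big((\log(1/\eps))^{-5/4}\big).$$
For a gauge $g$, we have $\HH^g(\Sigma)=0$ if $\int_0^1dr/g(r)=\infty$. Otherwise $\HH^g$ is not $\sigma$-finite on $\Sigma$.
\end{Corollary}
\begin{proof}
For $k\ge1$ we have $r_{k+3}=r_k$, so $\gamma_k=\frac27(3r_k-2r_{k+1}-r_{k+2})$. This is positive when $r_k=\max(r_1,r_2,r_3)$. Thus $\Lambda>0$ and $V_n=2\Lambda n/21+O(1)$. Moreover, $1/\psi_k$ is monotone and comparable to $\int_{2^{-k-1}}^{2^{-k}}dr/g(r)$. Now apply Theorems \ref{thm:mink} and \ref{thm:haus}.
\end{proof}

\begin{Remark}
For $G$, a gauge equal to $r\log\frac1r\,(\log\log\frac1r)^\kappa$ near zero gives $\Sigma$ measure zero if $\kappa\le1$, and infinite measure if $\kappa>1$.
\end{Remark}

We finish with the graphs of $G$ which form the set called $X_1$ in \cite{GLN}. Each consists of two mirror copies of $\varGamma_{1^\infty}$, joined at their roots with total weight $c_*\in\{c_1,c_2,c_3\}$. The Laplacian acts as $H$ on even functions and as $H^-:=H-2c_*\langle\delta_1,\cdot\rangle\delta_1$ on odd functions. The energies arising below are analogous to those with unbounded trace orbits in \cite{LQY}.

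\begin{Theorem}[The symmetric graphs]\label{thm:sym}
Assume the hypotheses of Corollary \ref{cor:G}. On each of these graphs, the spectral measures of even functions vanish on all Borel sets of Hausdorff dimension less than one. Those of odd functions are carried by a set of packing dimension zero.
\end{Theorem}
\begin{proof}
The first statement follows from Theorem \ref{thm:haus}(a), as $\delta_1$ is cyclic for $H$.

Let $s=1/(2c_*)$. The solution satisfying the boundary condition of $H^-$ is $\chi_x=q_x+sp_x$. The spectral measure of $H^-$ is supported in the null set $\Sigma$. By subordinacy theory \cite{KP}, a singular spectral measure is carried by the energies at which this solution is subordinate. At these energies $\eps_k:=\|\chi_x\|_{2^k}/\|p_x\|_{2^k}\to0$. Fix such an $x\in\Sigma$ outside the countable set $\bigcup_k\sigma(H_k)$.

Put $A_k^\pm:=\alpha_k(x)-s\pm\beta_k(x)$. For $k\geq1$, the vectors $(H_k-x)^{-1}(\delta_1\pm\delta_{2^k})=\chi_x+A_k^\pm p_x$ are orthogonal on $\{1,\ldots,2^k\}$. Hence $|A_k^+A_k^-|\le\eps_k^2+\eps_k(|A_k^+|+|A_k^-|)$, and so $\min_\pm|A_k^\pm|\le3\eps_k\to0$. With $h=s_k-s$, formula \eqref{eq:rec} reads
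$$A_{k+1}^+=\frac{A_k^++A_k^-}2,\qquad A_{k+1}^-=\frac{2A_k^+A_k^--h(A_k^++A_k^-)}{A_k^++A_k^--2h}.$$

Let $\mathcal K=\{k\ge1:s_k\ne s\}$. This set meets any three consecutive positive integers. Consider a subsequence of $\mathcal K$ along which $h$ is constant, one of $A_k^\pm$ tends to $0$, and the other tends to $A\in\RR\cup\{\infty\}$. Then $A_{k+1}^+\to A/2$ and $A_{k+1}^-\to-hA/(A-2h)$ in $\RR\cup\{\infty\}$. One of these limits must vanish, so $A=0$. Thus $\alpha_k\to s$ and $\beta_k\to0$ along $\mathcal K$.

For large $k\in\mathcal K$, formula \eqref{eq:rec2} now gives $|\beta_{k+1}|\le C\beta_k^2$. The point of $\cS$ closest to $\alpha_{k+1}$ is $s$, so Lemma \ref{lem:cover} gives $|\alpha_{k+1}-s|\le|\beta_{k+1}|$. Hence $|\alpha_k-s|\le C\beta_k^2$ and $\beta_k^2/2\le|f_{k,s}|\le\beta_k^2$. It follows that
$$|\alpha_k-s|\le C|f_{k,s}|,\qquad|f_{k+1,s}|\le\beta_{k+1}^2\le Cf_{k,s}^2.$$
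For $k\notin\mathcal K$, $k\geq 1$, we have $f_{k+1,s}=f_{k,s}$. So the small number $C|f_{k,s}|$ is at least squared in every three steps. Consequently $|\alpha_k(x)-s|\le\ell_k:=\exp(-2^{k/4})$ for all large $k\in\mathcal K$.

For large $k$, the set $\{|\alpha_k-s|\le\ell_k\}$ consists of $2^k$ intervals, whose total length is $O(\ell_k)$ by Boole's identity. The intersection of these sets over all $k\ge k_0$ in $\mathcal K$ therefore has upper box dimension zero. The union over $k_0$, together with $\bigcup_k\sigma(H_k)$, is the required carrier.
\end{proof}

\section{Outlook}
We close with two questions which are not settled here.

\textit{Spectral measures on the remaining graphs.} Theorems \ref{thm:mink} and \ref{thm:haus} describe the spectrum of every infinite graph in the family. Our statements on spectral measures concern only the one-ended and the symmetric graphs. Theorem \ref{thm:sym} rules out a positive lower bound on their dimension valid for all graphs. It would be interesting to know how this dimension depends on the boundary point.

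\textit{The error term.} The exponent $5/4$ comes from balancing two errors in the proof of Theorem \ref{thm:band}. We do not claim that it is optimal. The upper bound in that theorem already has error $O(V_n^{-2})$.

\end{document}
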